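\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\U}{\mathcal U}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathrel{\mathpalette\Ind{}}}

\title{Existence and uniqueness of $\kappa$-closures of difference fields\\
without the dichotomy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatzidakis proved that ACFA has a unique $\kappa$-prime model over every
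algebraically closed difference field of characteristic $0$ whose fixed field
is pseudo-finite and $\kappa$-saturated. Her proof rests on the structure
theory of types in ACFA. We give a direct proof, for all uncountable $\kappa$
and for $\aleph_\varepsilon$. It replaces that theory by one finiteness
statement, which we prove by classical algebraic geometry.
\end{abstract}

\section{Introduction}

A difference field is a field with an automorphism $\sigma$, and ACFA is the
theory of the existentially closed ones. Let $\kappa$ be an uncountable
cardinal or $\aleph_\varepsilon$. A structure is
\emph{$\aleph_\varepsilon$-saturated} if it realises every $1$-type over the
algebraic closure of each finite subset. Used as a cardinal,
$\aleph_\varepsilon$ means $\aleph_0$. A model of ACFA containing $K$ is
\emph{$\kappa$-prime over $K$}, or a \emph{$\kappa$-closure of $K$}, if it is
$\kappa$-saturated and embeds over $K$ in every $\kappa$-saturated model
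containing $K$.

\begin{thm}[Chatzidakis {\cite[Theorems 3.14, 3.16, 3.17]{Ch}}]\label{main}
Let $K$ be an algebraically closed difference field of characteristic $0$
whose fixed field $F$ is pseudo-finite and $\kappa$-saturated. Then ACFA has a
$\kappa$-prime model over $K$, unique up to $K$-isomorphism. It is the only
$\kappa$-saturated model containing $K$ that has fixed field $F$, is
$\kappa$-atomic over $K$, and contains no nonconstant $K$-indiscernible
sequence of length $\kappa^+$.
\end{thm}

\paragraph{Previous work.}
The only proof of the full theorem known to me is that of \cite{Ch}. It
decomposes types into one-based types and types internal to the fixed field,
and treats these and the generic type separately at each stage. It uses the
Chatzidakis--Hrushovski dichotomy with the stability of one-based types
\cite[4.10]{CH}, a criterion involving all the reducts to $\sigma^n$
\cite[4.9]{CH}, the semi-minimal analysis \cite[5.5]{CH}, and a theorem on the
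internality of canonical bases \cite{Ch2}.

Usvyatsov \cite{U1,U3} proved existence, for uncountable $\kappa$, in countable
theories that are fully stable over a predicate. His proof that ACFA in
characteristic $0$ is such a theory \cite[\S8]{U2} again uses the semi-minimal
analysis, together with \cite[Lemma 3.4]{Ch}.

\paragraph{What is new.}
We prove all of Theorem~\ref{main} without any of these results. One-basedness,
internality, orthogonality and the reducts to $\sigma^n$ do not occur, and all
types are treated alike. The new step is a direct proof of
Proposition~\ref{base}: \emph{a type that adds no fixed elements is the unique
nonforking extension of its restriction to a finitely generated set.} A failure
of uniqueness produces a $\sigma$-stable finite cover. Its branch divisor is
periodic, and there are only finitely many periodic divisors.

Existence then follows by realising types with least transcendence degree (\S\ref{ex}).
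Uniqueness follows by one induction on transcendence degree (\S\ref{un}). One
lemma needs a separate argument when $\kappa$ is singular (\S\ref{sing}).

Several ideas are borrowed. The use of ramification to control $\sigma$-stable
extensions comes from \cite[\S4]{CH}. When $\sigma$ is trivial on the ground
field, Lemma~\ref{div} is due to Cantat \cite{Ca} and, for automorphisms of
varieties, Bell--Rogalski--Sierra \cite{BRS}; see also \cite{BMT}. Our proof
adapts the method of logarithmic forms of Jouanolou and Ghys (see \cite{FM}).
Section~\ref{un} follows Shelah's uniqueness proof for totally transcendental
theories \cite{Sh}. Normal sets, and the embedding trick in Lemma~\ref{short},
are also used in \cite{Ch}.

\section{Conventions and standard facts}

We work in a monster model $\U$ of ACFA containing $K$. A \emph{closed} set is
an algebraically closed subfield $B$ with $\sigma(B)=B$, and $\gen Y$ is the
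closed set generated by $Y$. A closed set is \emph{small} if it is generated by
fewer than $\kappa$ elements. It is \emph{saturated} if it realises every
$1$-type over each small closed subset. The saturated closed sets are exactly
the $\kappa$-saturated models. The letter $A$, with or without subscripts,
always denotes a small closed set. We use these basic facts from \cite[\S1]{CH}.

\begin{itemize}
\item $\gen Y$ is the model-theoretic algebraic closure of $Y$. Isomorphisms
between closed sets are elementary. Imaginaries are eliminated, and
$\Phi=\Fix\U$ is pseudo-finite.
\item Nonforking independence $Y\ind_B Z$ means that $\gen{BY}$ and $\gen{BZ}$
are linearly disjoint over $\gen B$. It has the usual properties of a
supersimple theory. In particular, the type of a finite tuple does not fork
over some finite subset of its domain.
\item (Independence theorem.) If $B\subseteq D_1,D_2$ are closed and
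$D_1\ind_BD_2$, then any two nonforking extensions of a type over $B$, one to
$D_1$ and one to $D_2$, have a common extension that does not fork over $B$.
\end{itemize}

For an element $a$, put
$\rk(a/Y)=\operatorname{trdeg}(\gen{Ya}/\gen Y)\le\omega$. Then $a\ind_YZ$ if
and only if $\rk(a/YZ)=\rk(a/Y)$. We record two more elementary facts.

\begin{itemize}
\item[(W)] If $I$ is a $B$-independent set of tuples, then $I\ind_BY$ after
removing finitely many members of $I$ for each finite subset of $Y$. (For $y$
finite, remove a finite $I_0$ with $y\ind_{BI_0}I$.)
\item[(T)] If $B$ is closed and $a$ is a finite tuple, the elements of
$\gen{Ba}$ of finite rank over $B$ form a field of finite transcendence degree
over $B$. (This field is independent over $B$ from a transformal transcendence
basis $a_0\subseteq a$, and $\gen{Ba}/\gen{Ba_0}$ has finite transcendence degree.)
\end{itemize}

From algebraic geometry in characteristic $0$ we use the existence of smooth
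projective models and the following classical results.

\begin{itemize}
\item[(G1)] On a smooth projective variety over an algebraically closed field,
divisors modulo algebraic equivalence form a finitely generated group
(N\'eron--Severi). If $Z$ is algebraically equivalent to $0$, there is a
rational $1$-form $\omega_Z$ which locally equals $df/f$ plus a regular form,
where $f$ is a local equation of $Z$. (This is a differential of the third kind
\cite{We}; equivalently, the class of $Z$ in $H^1(\Omega^1)$ vanishes.)
\item[(G2)] A finite normal cover of a regular scheme that is unramified in
codimension one is \'etale \cite[X.3.1]{SGA}.
\item[(G3)] If $D\subseteq B$ are algebraically closed fields and $U$ is a
smooth affine $D$-variety, every finite \'etale cover of $U_B$ comes from one of
$U$ (\cite[XIII.4.6]{SGA}; see also \cite{La}).
\end{itemize}

\section{Finite bases}

Let $B$ be closed and $a$ a finite tuple. A \emph{base of $a$ over $B$} is a
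finitely generated closed set $A\subseteq B$ such that $a\ind_AB$ and, for every
closed $D$ with $A\subseteq D\subseteq B$, the type $\tp(\gen{Da}/D)$ has only
one nonforking extension to $B$. Since nonforking extensions can be extended
further, $\tp(a/A)$ then has only one nonforking extension to each such $D$.

\begin{prop}\label{base}
If $\Fix\gen{Ba}=\Fix B$, then $a$ has a base over $B$.
\end{prop}

We need two lemmas. We identify a prime divisor with its local ring.

\begin{lem}\label{div}
Let $X$ be a smooth projective variety over $B$, and let $\sigma$ be an
automorphism of $E=B(X)$ with $\sigma(B)=B$ and $\Fix E\subseteq B$. Then only
finitely many prime divisors of $X$ are $\sigma$-periodic.
\end{lem}

\begin{proof}
The automorphism $\sigma$ permutes the smooth projective models of $E/B$ and acts
semilinearly on $W=\Omega_{E/B}$. The $B$-subspace $H=H^0(X,\Omega^1)$ of $W$
does not depend on the model, so it is $\sigma$-stable. Put $g=\dim_BH$.

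\emph{Step 1: the fixed space $(W/H)^\sigma$ has finite dimension over $\Fix E$.}
Let $\mathcal D$ be the space of $B$-linear differential operators $W\to E$ of
order at most $g$ that vanish on $H$. It is finite-dimensional over $E$, and
$\sigma$ acts on it by conjugation. Evaluation gives a $B$-linear,
$\sigma$-equivariant map $W/H\to\operatorname{Hom}_E(\mathcal D,E)$. Fixed
vectors that are independent over $\Fix E$ are independent over $E$ (apply
$\sigma$ to a shortest relation). So it suffices to show that this map is injective.

This is the usual Wronskian argument. Use a transcendence basis of $E/B$ to
identify $W$ with $E^n$ and to define partial derivatives $\partial_i$. Let
$w_0\in W\setminus H$, let $w_1,\dots,w_g$ be a basis of $H$, and put
\[
V_m=\Big\{c\in E^{g+1}:\sum_jc_j\,\partial^\alpha w_j=0\text{ for all }|\alpha|\le m\Big\}.
\]
If $V_m=V_{m+1}$, then $V_m$ is stable under each $\partial_i$. Its reduced
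echelon basis then has entries in $B$, which forces $V_m=0$. As $\dim V_0\le g$,
we get $V_g=0$. Hence some operator of order at most $g$ kills $w_1,\dots,w_g$
but not $w_0$.

\emph{Step 2: periodic divisors give fixed vectors.}
Let $\omega_Z$ be as in (G1); it is unique modulo $H$. Let $O$ be a prime
divisor of any smooth projective model, with uniformiser $t$. Since $O$
dominates a local ring of $X$, we have $\omega_Z\in m\,dt/t+\Omega_{O/B}$ for a
unique integer $m=\res_O\omega_Z$. If $O$ lies on $X$, then $m$ is the
coefficient of $O$ in $Z$. By transport of structure,
$\res_{\sigma O}(\sigma\omega_Z)=\res_O\omega_Z$.

Let $\mathcal P$ be the set of prime divisors of $X$. Any two models have
isomorphic dense open subsets, so $\mathcal P\setminus\sigma\mathcal P$ is
finite. Every finite orbit that meets $\mathcal P$ without lying in $\mathcal P$
meets this finite set. So if the lemma fails, infinitely many finite orbits lie
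in $\mathcal P$. By (G1), the $\sigma$-invariant divisors $Z$ on $X$ that are
algebraically equivalent to $0$ then form a group of infinite rank.

For such $Z$, the form $\sigma\omega_Z-\omega_Z$ has residue $0$ along each
member of $\mathcal P\cap\sigma\mathcal P$. Its finitely many other residues on
$X$ are integers depending additively on $Z$. They therefore vanish on a
subgroup of infinite rank, and on that subgroup $\sigma\omega_Z-\omega_Z\in H$.
Taking residues shows that $\mathbb Z$-independent divisors give forms that are
$B$-independent modulo $H$. This contradicts Step~1.
\end{proof}

The next lemma is Babbitt's (see \cite[2.8]{CH}); we include a proof.

\begin{lem}\label{bab}
Let $L$ be a difference subfield of $\U$ with no proper finite $\sigma$-stable
Galois extension. Then every automorphism $\tau$ of $L\alg$ extending
$\sigma|_L$ is conjugate to $\sigma$ under $G=\operatorname{Gal}(L\alg/L)$.
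\end{lem}

\begin{proof}
Since $G$ is compact, it suffices to conjugate $\tau$ into $N\sigma$ for each
open normal subgroup $N$. Use induction on $[G:N]$. If $N\ne G$, then
$N'=\sigma^{-1}N\sigma\neq N$, so $N'N$ has smaller index than $N$. We may thus
assume $\tau=gn\sigma$ with $g\in N'$ and $n\in N$. Then
$g^{-1}\tau g=n\sigma g\in N\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{base}]
Consider the difference fields between $B$ and $\gen{Ba}$ that are finitely
generated over $B$ \emph{as fields}. By (T) there is one, $E$, of maximal
transcendence degree. By Lemma~\ref{div}, $E$ has a smooth affine model
$\operatorname{Spec}B[e]$ with no periodic prime divisor. Choose a finitely
generated $A\subseteq B$ with
\[
a\ind_AB,\qquad e\in\gen{Aa},\qquad \sigma^{\pm1}(e)\in A(e).
\]
Let $D$ be closed with $A\subseteq D\subseteq B$, and put $P=\gen{Da}$. For a
field $Q$ between $D$ and $P$, write $R_Q=Q\otimes_DB\subseteq\U$. This domain
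is regular and noetherian if $Q/D$ is finitely generated. Since $R_{D(e)}$ is a
localisation of $B[e]$,
\begin{equation}\label{none}
R_{D(e)}\text{ has no $\sigma$-periodic prime of height one.}
\end{equation}
All nonforking extensions of $\tp(P/D)$ to $B$ give the same difference field
$PB=\operatorname{Frac}R_P$. By Lemma~\ref{bab} it suffices to show that $PB$
has no proper finite $\sigma$-stable extension.

Suppose $L$ is one. Let $S$ be the integral closure of $R_P$ in $L$. The branch
ideal $\mathfrak a=\Ann_{R_P}\Omega_{S/R_P}$ satisfies
$\sigma(\mathfrak a)=\mathfrak a$. Choose a finitely generated extension
$Q\subseteq P$ of $D(e)$ and a finite extension $L_Q/QB$ with
$L=L_Q\otimes_{QB}PB$. Define $S_Q$ and $\mathfrak a_Q$ from $R_Q$ and $L_Q$ in
the same way. Normalisation commutes with separable extension of scalars, so
$S=P\otimes_QS_Q$. As $S_Q$ is finite over $R_Q$, it follows that
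$\mathfrak a=P\otimes_Q\mathfrak a_Q$.

\emph{The ideal $\mathfrak a_Q$ is nonzero and lies in a prime $\mathfrak p$ of
height one.} It is nonzero because $L_Q/QB$ is separable. If there were no such
$\mathfrak p$, then $S_Q/R_Q$ would be \'etale by (G2). It would spread out to a
finite \'etale cover of $U_B$, for some smooth affine $D$-variety $U$ with
function field $Q$. By (G3), $L=Q'\otimes_QPB$ for a finite extension $Q'/Q$.
Since $P$ is algebraically closed and $L$ is a field, this would give $L=PB$.

\emph{Descent of $\mathfrak a$.} Like any $P$-subspace of $P\otimes_DB$, the
ideal $\mathfrak a$ has a least field of definition. So there is a least field
$Q_1$ between $D(e)$ and $P$ such that $\mathfrak a_1=\mathfrak a\cap R_{Q_1}$
spans $\mathfrak a$ over $P$. Minimality gives $\sigma(Q_1)=Q_1$ and
$Q_1\subseteq Q$. Thus $Q_1B$ is a difference field that contains $E$ and is
finitely generated over $B$ as a field. By the choice of $E$ and linear
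disjointness, $Q_1/D(e)$ is finite.

The prime $\mathfrak p\cap R_{Q_1}$ contains $\mathfrak a_1\ne0$, and it has
height one because $R_Q$ is flat over $R_{Q_1}$. It is periodic, since $\sigma$
permutes the finitely many height-one primes containing $\mathfrak a_1$. As
$R_{Q_1}$ is finite and free over $R_{D(e)}$, its contraction to $R_{D(e)}$ is a
periodic prime of height one. This contradicts \eqref{none}.
\end{proof}

\section{Existence}\label{ex}

Call a closed set \emph{admissible} if it contains $K$ and has fixed field $F$.
The hypotheses on $F$ enter only through the next lemma.

\begin{lem}\label{fix}
If $B$ is admissible, $A\subseteq B$ and $c\in\Phi$, then $\tp(c/A)$ is realised in $F$.
\end{lem}

\begin{proof}
The field $F$ is relatively algebraically closed in $\Phi$ and both are
pseudo-finite, so $F\prec\Phi$ as fields \cite[\S20.10]{FJ}.

We first find $t\in F$ such that $f_n=x^n-nx-t$ is irreducible over $\Phi$ for
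all $n\ge2$. For an indeterminate $t$, the finite branch points of $f_n$ are the
numbers $(1-n)\zeta$ with $\zeta^{n-1}=1$. Their inertia groups are generated by
transpositions, and together they generate a transitive group, hence $S_n$.
Different $f_n$ have disjoint finite branch loci, so their joint Galois group
over $\mathbb Q\alg(t)$ is $\prod_nS_n$. Thus $\sigma|_{\mathbb Q\alg}$ extends
to an automorphism of $\mathbb Q(t)\alg$ that fixes $t$ and is transitive on the
roots of each $f_n$. Embedding this difference field in $\U$ gives a suitable
$t$ in $\Phi$, and saturation gives one in $F$.

Enlarge $A$ to contain $t$, and put $k=\Fix A\subseteq F$. If
$\kappa=\aleph_\varepsilon$, then $k$ has finite transcendence degree by (T). So
in all cases some $c'\in F$ has the same type over $k$ as $c$ in the field
$\Phi$. Writing $k_c=k(c)\alg\cap\Phi$, we get a $k$-isomorphism $k_c\to k_{c'}$
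sending $c$ to $c'$. By linear disjointness it extends, by the identity on
$k\alg$, to an isomorphism of difference fields $k_ck\alg\to k_{c'}k\alg$. These
fields are algebraically closed: $k_c$ and $k_{c'}$ have procyclic Galois
groups, so their only extensions of degree $n$ are given by $f_n$. Hence
$c\equiv_kc'$ in $\U$.

Finally, the canonical parameter of an $A$-definable subset of $\Phi$ lies in
$A$ and is fixed by the automorphism $\sigma$ of $\U$. So it lies in $k$, and
$c\equiv_Ac'$.
\end{proof}

A finite tuple $a$ is \emph{isolated over $Y$} if
$\tp(a/A)\vdash\tp(a/\gen Y)$ for some small $A\subseteq\gen Y$. We then say
that $A$ isolates $a$ over $Y$. A set is \emph{atomic} (that is,
$\kappa$-atomic) over $Y$ if all its finite tuples are isolated over $Y$.

\begin{lem}\label{iso}
Let $B\subseteq C$ and $\gen{Cab}$ be admissible, where $a,b$ are finite tuples.
\begin{enumerate}
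\item[(a)] $a$ is isolated over $B$ if and only if, for some $A\subseteq B$,
every $a'\equiv_Aa$ satisfies $a'\ind_AB$.
\item[(b)] $ab$ is isolated over $B$ if and only if $a$ is isolated over $B$ and
$b$ is isolated over $Ba$.
\item[(c)] If $a$ is isolated over $C$, and $B$ contains a base of $a$ over $C$,
then $a$ is isolated over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both conditions persist when $A$ is enlarged. They are equivalent once $A$
contains a base of $a$ over $B$, which exists by Proposition~\ref{base}.

(b) Suppose $A$ isolates $ab$ over $B$, with $ab\ind_AB$. Then $A$ isolates $a$.
Every $b'\equiv_{\gen{Aa}}b$ satisfies $b'\ind_{Aa}B$, so $b$ is isolated over
$Ba$ by (a). Conversely, choose $A$ containing a base of $a$ over $B$, such that
$A$ isolates $a$ over $B$ and $\gen{Aa}$ isolates $b$ over $Ba$. Every extension
of $\tp(\gen{Aa}/A)$ to $B$ is nonforking, so there is only one. Hence $A$
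isolates $ab$ over $B$.

(c) Let $A$ isolate $a$ over $C$. Choose $A_1\subseteq B$ containing the base,
with $A\ind_{A_1}B$. Let $a'\equiv_{A_1}a$. Moving $a'$ over $B$, assume
$a'\ind_BA$. Then $a'\ind_{A_1}A$, so $a'\equiv_Aa$ by the base property. Hence
$a'\equiv_Ba$.
\end{proof}

\begin{lem}\label{dense}
If $B$ is admissible and $A\subseteq B$, every $p\in S_1(A)$ has a realisation
$a$ such that $\gen{Ba}$ is admissible and $a$ is isolated over $B$.
\end{lem}

\begin{proof}
Choose $a\models p$ with $\rk(a/B)$ least, and enlarge $A$ so that $a\ind_AB$.
By minimality, every $a'\equiv_Aa$ satisfies $a'\ind_AB$, and this persists when
$A$ is enlarged. Let $c\in\Fix\gen{Ba}$; we may assume $c\in\gen{Aa}$. By
Lemma~\ref{fix} there are $a'c'\equiv_Aac$ with $c'\in F$. Then
$c'\in\gen{Aa'}\cap B=A$, so $c=c'\in F$. Thus $\gen{Ba}$ is admissible, and
Lemma~\ref{iso}(a) applies.
\end{proof}

Say that $M$ is \emph{constructed over $B$} if it is the union of a continuous
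chain of admissible sets $B_i$, where $B_0=B$, $B_{i+1}=\gen{B_ia_i}$, and $a_i$
is isolated over $B_i$.

\begin{prop}\label{exist}
Over every admissible $B$ there is a saturated constructed set $M$. Any such $M$
is atomic over $B$, and is $\kappa$-prime over $\gen{Bc}$ for every finite
(possibly empty) tuple $c$ in $M$.
\end{prop}

\begin{proof}
Use Lemma~\ref{dense} repeatedly to realise all $1$-types over small subsets of
$B$, and iterate this $\kappa^+$ times. The union is saturated.

We show by induction that $B_i$ is atomic over $B$. Limit stages are clear. A
tuple $d$ in $B_{i+1}$ is isolated over $B_i$ by Lemma~\ref{iso}(b). Let the
finite tuple $b$ generate a base of $d$ over $B_i$. Then $d$ is isolated over
$Bb$ by (c), and $b$ is isolated over $B$ by induction. So $d$ is isolated over
$B$ by (b).

For the same reason $M$ is atomic over each $B_i$, so $a_i$ is isolated over
$B_ic$ by (b). A saturated model realises all isolated types over its closed
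subsets. Hence an embedding of $\gen{Bc}$ into it extends step by step along the
chain $\gen{B_ic}$.
\end{proof}

\section{Uniqueness}\label{un}

From now on $M$ is saturated and admissible, $B$ is closed, and
$K\subseteq B\subseteq M$. We write $p(M)$ for the set of realisations of $p$ in
$M$. Call $M$ \emph{short} if, for every such $B$ and every nonalgebraic type
$p$ of a finite tuple over $B$, all $B$-independent subsets of $p(M)$ have size
at most $\kappa$.

\begin{lem}\label{stat}
If $p\in S(B)$ and $p(M)$ contains an infinite $B$-independent set $I$, then $p$
has only one nonforking extension to $M$.
\end{lem}

\begin{proof}
It suffices to consider extensions to $\gen{Bc}$, for $c$ a finite tuple in $M$.
By (W), assume $c\ind_BI$. Take a finite $I_0\subseteq I$ such that
$D=\gen{BI_0}$ contains a base of $c$ over $\gen{BI}$, and take
$a\in I\setminus I_0$. Let $q$ be a nonforking extension of $\tp(\gen{Bc}/B)$ to
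$\gen{Ba}$. By the independence theorem, $q$ and $\tp(\gen{Bc}/D)$ have a common
nonforking extension to $\gen{BI}$. By the choice of $D$, it is
$\tp(\gen{Bc}/\gen{BI})$. So $q$ is unique, and the lemma follows by symmetry.
\end{proof}

Such a set $I$ is therefore indiscernible over $B$. Conversely, by local
character, an indiscernible sequence of length $\kappa^+$ becomes a Morley
sequence over the closure of $K$ and a finite initial segment. So \emph{$M$ is
short if and only if it contains no nonconstant $K$-indiscernible sequence of
length $\kappa^+$.}

\begin{lem}\label{short}
If $M$ is constructed over $K$, then $M$ is short.
\end{lem}

\begin{proof}
Suppose $I\subseteq p(M)$ is $B$-independent of size $\kappa^+$. By local
character we may assume $B=\gen{Kc}$ with $c$ finite. Take $J\subseteq I$ of size
$\kappa$, and let $N$ be saturated and constructed over $C=\gen{BJ}$. By
Proposition~\ref{exist}, $M$ embeds in $N$ over $B$. By (W), the image of $I$
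contains some $a$ with $a\ind_BC$. Some $A\subseteq C$ isolates $a$ over $C$, and
by (W) some $a'\in J$ satisfies $a'\ind_BA$. Lemma~\ref{stat} gives
$a'\equiv_Aa$, so $a'\equiv_Ca$. This is absurd, since $a'$ lies in $C$ and $a$
does not.
\end{proof}

For $Y\subseteq M$ and $1\le r\le\omega+1$, let $\cl_r(Y)$ consist of the terms
of all finite sequences $d_1,\dots,d_n$ in $M$ with
$\rk(d_i/Yd_1\dots d_{i-1})<r$ for each $i$. This is a finitary closure operator
whose values are closed sets. We have $\cl_1(Y)=\gen Y$ and $\cl_{\omega+1}(Y)=M$.

\begin{lem}\label{normal}
Let $M$ be atomic over $B$. Let $C=\cl_r(BY)$, where $Y$ is a possibly empty
union of sets $p(M)$ with $p\in S_1(B)$. Then $C$ is \emph{normal} over $B$: if
$d$ is a finite tuple in $C$, and $d'\equiv_Bd$ is in $M$, then $d'$ is in $C$.
Moreover, $M$ is atomic over $C$.
\end{lem}

\begin{proof}
If $d\equiv_Bd'$ and $e$ are finite tuples in $M$, there is $e'$ in $M$ with
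$de\equiv_Bd'e'$, because $e$ is isolated over $Bd$. Taking $e$ to witness that
$d$ lies in $C$ proves normality.

Let $a$ be a finite tuple in $M$. Choose a finite $c$ in $C$ with $a\ind_cC$, and
choose $A$ containing $c$ and isolating $a$ over $Bc$. By Lemma~\ref{iso}(a), it
suffices to show $a'\ind_Ad$ whenever $a'\equiv_Aa$ and $d$ is a finite tuple in
$C$. By saturation we may take $a'$ in $M$. The first sentence of the proof,
applied over $\gen{Bc}$, gives $d'$ in $M$ with $ad'\equiv_{\gen{Bc}}a'd$. By
normality $d'$ is in $C$. So $a\ind_Ad'$, and hence $a'\ind_Ad$.
\end{proof}

\begin{lem}\label{add}
If $M$ is atomic over $B$, and $X\subseteq M$ has size less than $\kappa$, then
$M$ is atomic over $BX$.
\end{lem}

\begin{proof}
For finite $X$, and hence for $\kappa=\aleph_\varepsilon$, this is
Lemma~\ref{iso}(b). For regular uncountable $\kappa$, take the union of sets
isolating a given tuple over $BX_0$, as $X_0$ ranges over the finite subsets of
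$X$. Singular $\kappa$ is treated in \S\ref{sing}.
\end{proof}

\begin{prop}\label{unique}
If $M$ and $M'$ are saturated, admissible, short and atomic over $K$, then
$M\cong_KM'$.
\end{prop}

\begin{proof}
Call a $K$-isomorphism $f:B\to B'$ between closed subsets of $M$ and $M'$
\emph{good} if $M$ is atomic over $B$ and $M'$ is atomic over $B'$. We prove by
induction on $r$:
\[
(*_r)\qquad\text{every good $f:B\to B'$ extends to an isomorphism }\cl_r(B)\to\cl_r(B').
\]
The extension is again good, by Lemma~\ref{normal}. The case $r=1$ is trivial.
The case $r=\omega$ follows from the finite cases by taking a union, and the case
$r=\omega+1$ gives the proposition. So assume $(*_r)$, and let $f:B\to B'$ be good.

\emph{One type.} Let $p\in S_1(B)$ have rank $r$, put $p'=f(p)$, and let
$g:C\to C'$ be a good extension of $f$. We extend $g$ to an isomorphism
\[
\cl_r(C\cup p(M))\to\cl_r(C'\cup p'(M')).
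\]
Take a maximal $B$-independent $I\subseteq p(M)$ and a maximal $B'$-independent
$I'\subseteq p'(M')$. Both have size at most $\kappa$, so we can go back and
forth through them in at most $\kappa$ steps. At each stage we have an
isomorphism $\cl_r(CX)\to\cl_r(C'X')$, where $X\subseteq p(M)$ and
$X'\subseteq p'(M')$ have size less than $\kappa$. It is good by
Lemmas~\ref{add} and~\ref{normal}. The next element of $I$ or $I'$ is therefore
isolated, and can be matched on the other side. The resulting map of closed sets
is good by Lemma~\ref{iso}(b), and we extend it by $(*_r)$. At limits we take
unions. By maximality $p(M)\subseteq\cl_r(BI)$, and likewise in $M'$. So the
final map is as required.

\emph{All types.} Start with an extension of $f$ to $\cl_r(B)$. Treat the types
of rank $r$ in $S_1(B)$ one after another, taking unions at limits. All these
maps are good by Lemma~\ref{normal}. We obtain a good map
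$B_1\to B_1'$ between subsets of $\cl_{r+1}(B)$ and $\cl_{r+1}(B')$ that contain
all elements of rank at most $r$ over $B$ and $B'$ respectively. Repeat with
$B_1$ in place of $B$, and so on. The union of these $\omega$ maps proves $(*_{r+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{exist} and Lemma~\ref{short} give a $\kappa$-prime model $M$
over $K$ that is admissible, atomic over $K$ and short. Any other $\kappa$-prime
model embeds in $M$ over $K$, and so inherits these three properties.
Proposition~\ref{unique} now gives both uniqueness and the characterisation.
\end{proof}

\section{Proof of Lemma~\ref{add} for singular $\kappa$}\label{sing}

By Lemma~\ref{iso}(b) it suffices to show that each element $a\in M$ is isolated
over $BX$. We use induction on $r=\rk(a/BX)$, for all $B$ and $X$ at once. The
case $r=0$ is trivial.

By induction and Lemma~\ref{iso}(b), $D=\cl_r(BX)$ is atomic over $BX$. So assume
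$a\notin D$; then $\rk(a/D)=r$. Let $A_0$ be a base of $a$ over $D$. Its
generators are isolated over $BX$, so by Lemma~\ref{iso}(b) we may add them to
$B$. Put $p=\tp(a/A_0)$. For closed $C$ between $A_0$ and $D$, the only
nonforking extension of $p$ to $C$ is $\tp(a/C)$. Let $I$ be a maximal
$A_0$-independent set of realisations of $p$ in $D$.

\emph{Suppose first that $|I|<\kappa$}, and put $A=\gen{A_0I}$. If some
$a'\equiv_Aa$ forked over $A$ with a finite tuple from $D$, we could take $a'$ in
$M$ by saturation. Then $\rk(a'/D)<r$, so $a'\in D$, contradicting the
maximality of $I$. Thus $a$ is isolated over $D$ by Lemma~\ref{iso}(a), and over
$BX$ by Lemma~\ref{iso}(c).

\emph{It remains to rule out $|I|\ge\kappa$.} In that case there is a finite
$X_0\subseteq X$ such that $C=\cl_r(BX_0)$ contains a countably infinite set
$J\subseteq I$. By Lemma~\ref{normal}, applied over $\gen{BX_0}$, some $A$
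containing $A_0J$ isolates $a$ over $C$. By (W) there is $I'\subseteq I$ of size
$\kappa$ with $I'\ind_{A_0}A$. We claim that
\begin{equation}\label{claim}
I'\ind_{A_0}C.
\end{equation}

Let $u$ be a finite tuple of distinct members of $I'$ with $u\ind_{A_0}C$. Let
$v$ be another member of $I'$, and let $b$ be a finite tuple in $C$. By induction
on the length of $u$, it suffices to show $v\ind_{A_0}ub$. We do so by replacing
$u$ with a tuple from $J$.

Choose a finitely generated $A_1$ with $A_0\subseteq A_1\subseteq A$ and
$b\ind_{A_1}A$. By (W), choose a tuple $u'$ of distinct members of $J$, of the
same length as $u$, with $u'\ind_{A_0}A_1b$. Uniqueness of the nonforking
extensions of $p$, applied one coordinate at a time, gives
$u'\equiv_{\gen{A_1b}}u$. Choose $v'$ with
\[
u'v'\equiv_{\gen{A_1b}}uv\qquad\text{and}\qquad v'\ind_{A_1bu'}A.
\]
Since $u'$ lies in $A$, we have $b\ind_{A_1u'}A$, and therefore
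$v'\ind_{A_1u'}A$. Also $v'\ind_{A_0}A_1u'$, because $v\ind_{A_0}A_1u$. Hence
$v'\ind_{A_0}A$. It follows that $v'\equiv_Aa$, and so $v'\equiv_Ca$. In
particular $v'\ind_{A_0}u'b$, which gives $v\ind_{A_0}ub$ and proves \eqref{claim}.

By \eqref{claim}, $I'$ is $C$-independent. So by (W) some $a'\in I'$ satisfies
$a'\ind_{A_0}CX$, and then $a'\equiv_{\gen{BX}}a$. But $a'\in\cl_r(BX_1)$ for some
finite $X_1\subseteq X$, and this set is normal over $\gen{BX_1}$ by
Lemma~\ref{normal}. Hence $a\in D$, a contradiction.\qed

\end{document}
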